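\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Herding and Information Aggregation by a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Mossel, Mueller-Frank, Sly and Tamuz that a herd of
rational agents with unbounded private signals is almost surely correct,
however the agents interact. We prove it in full generality by a single union
bound over a finite group of agents. The proof needs no mixing lemma, variance
estimate, martingale or law of large numbers. It also gives an explicit bound
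for finite populations, and allows some correlation between signals.

\medskip
\noindent{\bf Keywords}: Social Learning; Herding; Unbounded Signals.
\end{abstract}

\section{Introduction}

People who learn from each other's choices often end up making the same choice,
and a basic question is whether that choice is a good one. When agents act in
sequence it need not be,\footnote{See \cite{banerjee} and \cite{bhw}.} but it
is if private signals can be arbitrarily strong \citep{ss}.

\cite{mmst} show that the latter conclusion has nothing to do with the order of
play. They define a \emph{social learning equilibrium} (SLE), in which each
agent acts optimally given her private signal and arbitrary further
information. Their main result, Theorem~2 of their paper, says that with
unbounded signals any herd that forms in an SLE is correct.

Their proof has two parts. The first is a mixing lemma, the Concentration of
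Dependence Principle, which is established by a covariance calculation. It
implies that, given the state, the herd's action is nearly independent of the
signal of a typical agent. The second part uses this to compute such an agent's
gain from leaving an imperfect herd when her signal is strong. We give a proof
that dispenses with the first part, and never estimates the dependence between
the herd and a signal.

\paragraph{A motivating example.}
Suppose that the state is $1$, and that each agent has one chance in a thousand
of receiving a signal that puts the odds of this state at a million to one.
Further information cannot hurt a rational agent. So, as we verify below, an
agent with this signal errs with probability at most $10^{-6}$, whatever else
she observes.

Now take any ten thousand agents. If all of them are wrong, then either none
received the strong signal, or one received it and erred anyway. The first
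event has probability at most $e^{-10}$. The second has probability at most
$10^4\cdot 10^{-3}\cdot 10^{-6}=10^{-5}$, however the agents' errors are
correlated. Hence a herd that contains these agents is very likely to be right.

\paragraph{The union bound.}
The general proof is this calculation with letters in place of numbers. We
choose a group large enough that someone in it probably has a strong signal,
and small enough that probably no one in it has a strong signal and errs. With
unbounded signals both requirements can be met at once.

\subsection*{Extensions}

The argument bounds the probability that a finite group is unanimously wrong,
and the bound is tight up to logarithmic factors. It also applies to some
correlated signals for which the conclusion of the mixing lemma is false. For
completeness, we add a short proof of the version of the theorem that
\cite{mmst} give for bounded signals.

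\subsection*{Related literature}

We mention only the closest work.\footnote{\cite{bhtw} survey the field. For
sequential learning with many states, see \cite{kllr} and \cite{chen}.} The
model and the theorem are due to \cite{mmst}. From them we also take the
deviation in which an agent obeys her signal whenever it is strong. The idea
that a wrong herd must eventually meet a very well informed agent goes back to
\cite{ss}, and related deviations underlie the improvement arguments of
\cite{adlo} and \cite{ls}.

An earlier result, for agents whose optimal actions are common knowledge, is
Theorem~3 of \cite{mst11}; see also \citet[\S 3.4]{mt}. As we recall it, the
argument of Mossel, Sly and Tamuz also considers many agents at once, applying
Chebyshev's inequality to the fraction who hold extreme beliefs. Our
contribution is the observation that neither this fraction nor any correlation
needs to be controlled: it is enough that one strong signal appears in a group
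of the right size.

\bigskip

We give the definitions in \S\ref{sec:model} and the whole proof in
\S\ref{sec:herding}. The extensions are stated in \S\ref{sec:extensions} and
proved in the appendix. \S\ref{sec:conclusion} concludes.

\section{The Model}
\label{sec:model}

We work in the \emph{canonical setting} of \cite{mmst}.

\paragraph{Social learning settings.}
The agents are $i=1,2,\ldots$. They have a common prior over a state
$\theta\in\{0,1\}$, under which both states have positive probability. We write
$\PP_j$ for $\PP[\,\cdot\mid\theta=j]$. Agent $i$ receives a private signal
$s_i$, which takes values in an arbitrary measurable space, and the signals are
i.i.d.\ given $\theta$. Her \emph{private belief} is
$p_i=\PP[\theta=1\mid s_i]$. Signals are \emph{unbounded} if both $0$ and $1$
lie in the support of $p_i$. Each agent chooses an action in $\{0,1\}$, and
earns $1$ if it equals $\theta$ and $0$ if not.

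\paragraph{Social learning equilibria.}
Agent $i$ also observes $\ell_i$, an arbitrary measurable function of all the
signals and of an independent non-atomic random variable $r$. Her action $a_i$
is $\sigma(\ell_i,s_i)$-measurable. The profile $(\ell_i,a_i)_i$ is an
\emph{SLE} if for every agent $i$ and every $a\in\{0,1\}$, almost surely
\[
  \PP[a_i\neq\theta\mid \ell_i,s_i]\le\PP[a\neq\theta\mid \ell_i,s_i].
\]
Integrating over an event $B\in\sigma(s_i)$ gives
\begin{equation}
\label{eq:br}
  \PP[a_i\neq\theta,\,B]\le\PP[a\neq\theta,\,B].
\end{equation}
That is, agent $i$ does not gain by switching to $a$ whenever $B$ occurs. This
is the only property of an equilibrium that we use.

\paragraph{Herding in probability.}
An SLE satisfies \emph{herding in probability} if there is a random action
$a^*$, the \emph{herding action}, with $\lim_i\PP[a_i\neq a^*]=0$. This
includes the case in which almost surely all but finitely many agents act
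alike.

\section{Herding and Information Aggregation}
\label{sec:herding}

\begin{theorem}[Mossel, Mueller-Frank, Sly and Tamuz]
\label{thm:main}
Consider a canonical setting with unbounded signals. If an SLE satisfies
herding in probability, with herding action $a^*$, then $a^*=\theta$ almost
surely.
\end{theorem}

The proof bounds the error probability of one agent with a strong signal, sums
this bound over a group, and then chooses the size of the group.

\begin{proof}
By symmetry it suffices to show that $\PP_1[a^*=0]=0$. Fix
$\varepsilon\in(0,1)$, and let $B_i=\{1-p_i\le\varepsilon p_i\}$ be the event
that $i$'s signal is \emph{strong}. The probability $q=\PP_1[B_i]$ does not
depend on $i$. It is positive, because $1$ is in the support of $p_i$ and
$\PP[\theta=1,B_i]=\EE[p_i\mathbf{1}_{B_i}]$.

By \eqref{eq:br} with $a=1$,
\[
  \PP[a_i\neq\theta,\,B_i]
  \le\PP[\theta=0,\,B_i]
  =\EE[(1-p_i)\mathbf{1}_{B_i}]
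  \le\varepsilon\,\EE[p_i\mathbf{1}_{B_i}]
  =\varepsilon q\,\PP[\theta=1],
\]
and in particular
\begin{equation}
\label{eq:strong}
  \PP_1[a_i=0,\,B_i]\le\varepsilon q.
\end{equation}

Let $G=\{m+1,\ldots,m+n\}$. If $a^*=0$, then no agent in $G$ has a strong
signal, or some agent in $G$ has a strong signal and chooses $0$, or some agent
in $G$ does not choose $a^*$. The signals are independent under $\PP_1$, so the
union bound and \eqref{eq:strong} give
\begin{equation}
\label{eq:union}
  \PP_1[a^*=0]\le(1-q)^n+n\varepsilon q+\sum_{i\in G}\PP_1[a_i\neq a^*].
\end{equation}

Take $n=\lceil\log(1/\varepsilon)/q\rceil$, so that
$(1-q)^n\le e^{-nq}\le\varepsilon$ and $nq\le 1+\log(1/\varepsilon)$. As
$m\to\infty$, each of the $n$ terms of the last sum tends to zero, by herding
in probability. Therefore
\[
  \PP_1[a^*=0]\le\varepsilon\big(2+\log(1/\varepsilon)\big),
\]
and letting $\varepsilon\to0$ finishes the proof.
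\end{proof}

\section{Extensions}
\label{sec:extensions}

\subsection{Large finite groups}

The first two terms in \eqref{eq:union} require neither a herd nor infinitely
many agents. Denote the probabilities of a strong signal in the two states by
\[
  q_1(\varepsilon)=\PP_1[1-p_i\le\varepsilon p_i]
  \qquad\text{and}\qquad
  q_0(\varepsilon)=\PP_0[p_i\le\varepsilon(1-p_i)].
\]

\begin{proposition}
\label{prop:finite}
Consider a canonical setting with unbounded signals. Fix
$\varepsilon\in(0,1)$, a state $j$ and a finite set of agents $G$.
\begin{enumerate}
\item[(i)] If $|G|\ge\log(1/\varepsilon)/q_j(\varepsilon)$, then in every SLE
\[
  \PP_j[a_i\neq\theta\text{ for all }i\in G]
  \le\varepsilon\big(2+\log(1/\varepsilon)\big).
\]
The same holds when the population is finite.
\item[(ii)] If $|G|\le 1/(2q_j(\varepsilon))$, then in some SLE this
probability is at least $\varepsilon/2$.
\end{enumerate}
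\end{proposition}

Thus a large group is rarely unanimous and wrong, in any equilibrium. Part~(ii)
shows that the union bound loses at most a logarithmic factor in the size of
the group, and another in the probability of error.

\subsection{Correlated signals}

Independence was used only to show that a strong signal is likely to appear in
$G$. For this, a one-sided condition is enough.

\begin{proposition}
\label{prop:correlated}
Theorem~\ref{thm:main} remains true if the signals, rather than being
conditionally i.i.d., are conditionally identically distributed and satisfy,
for some $c\in(0,1]$,
\[
  \PP[s_i\in T\mid\theta,s_1,\ldots,s_{i-1}]\ge c\,\PP[s_i\in T\mid\theta]
  \quad\text{almost surely}
\]
for every $i$ and every measurable set of signals $T$.
\end{proposition}

For example, start with conditionally i.i.d.\ unbounded signals and toss one
hidden fair coin. Erase each signal independently, with probability $3/4$ after
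heads and $1/4$ after tails. The condition then holds with $c=1/2$. Yet in
either state the events ``heads'' and ``$s_i$ is erased'' have covariance $1/8$
for every $i$, so dependence does not concentrate on a few signals.

\subsection{Bounded signals}

With bounded signals a herd can be wrong. Proposition~4 of \cite{mmst} shows
that it is still as reliable as the strongest private signal, a property that
\cite{ls} call \emph{information diffusion}.

\begin{proposition}[Mossel, Mueller-Frank, Sly and Tamuz]
\label{prop:bounded}
Consider a canonical setting in which the support of $p_i$ has convex hull
$[\beta,1-\beta]$. If an SLE satisfies herding in probability, with herding
action $a^*$, then $\PP[a^*=\theta]\ge1-\beta$.
\end{proposition}

To obtain this exact constant we count the strong signals, in the spirit of
\cite{mst11}, and use the law of large numbers in place of the union bound.

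\section{Conclusion}
\label{sec:conclusion}

Herds are correct under unbounded signals because a suitably sized group is
likely to contain an agent with a strong signal, and unlikely to contain one
who has a strong signal and errs. \cite{mmst} also use Concentration of
Dependence to show that herds form under various observation structures. We
have not addressed those results, and it would be interesting to know whether
they have equally elementary proofs.

\appendix

\section{Proof of Proposition~\ref{prop:finite}}

By symmetry let $j=1$. Define $B_i$ and $q=q_1(\varepsilon)$ as in the proof of
Theorem~\ref{thm:main}.

For (i), pick $n=\lceil\log(1/\varepsilon)/q\rceil$ members of $G$. If they all
choose $0$, then either none of them has a strong signal, or one has a strong
signal and chooses $0$. By \eqref{eq:strong}, this has $\PP_1$-probability at
most $(1-q)^n+n\varepsilon q\le\varepsilon(2+\log(1/\varepsilon))$.

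For (ii), let $R\in\sigma(r)$ be an event of probability $\varepsilon$. Let $E$
be the event that $\theta=1$, that $R$ occurs, and that no member of $G$ has a
strong signal. Define a public message $M$ to equal $0$ on $E$ and $\theta$
otherwise. The infinite sequence of signals determines $\theta$ almost surely,
so we may set $\ell_i=M$ for all $i$. Letting each agent best respond gives an
SLE.

Consider an agent $i\in G$ whose signal is not strong and who sees $M=0$. Her
posterior odds on state $1$ are
\[
  \frac{p_i}{1-p_i}\cdot\varepsilon(1-q)^{|G|-1}<1,
\]
and so she chooses $0$. Hence on $E$ all members of $G$ are wrong. Finally,
\[
  \PP_1[E]=\varepsilon(1-q)^{|G|}\ge\varepsilon(1-q|G|)\ge\varepsilon/2.
\]

\section{Proof of Proposition~\ref{prop:correlated}}

The derivation of \eqref{eq:strong} does not use independence. Conditioning on
the signals one at a time, the $\PP_1$-probability that none of $n$ given
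agents has a strong signal is at most $(1-cq)^n$. So \eqref{eq:union} holds
with $(1-cq)^n$ as its first term. Taking
$n=\lceil\log(1/\varepsilon)/(cq)\rceil$ and letting $m\to\infty$ yields
\[
  \PP_1[a^*=0]\le\varepsilon\big(2+c^{-1}\log(1/\varepsilon)\big),
\]
which tends to zero with $\varepsilon$. The argument for state $0$ is
symmetric.

\section{Proof of Proposition~\ref{prop:bounded}}

Let $e_j=\PP_j[a^*\neq\theta]$ and $f(t)=te_1+(1-t)e_0$. Then
$\PP[a^*\neq\theta]=f(\PP[\theta=1])$, and $\PP[\theta=1]=\EE[p_1]$ lies in
$[\beta,1-\beta]$. Since $f$ is affine, it suffices to show that $f\le\beta$ at
both ends of this interval. By symmetry we consider only $1-\beta$.

Fix $\eta>0$ and let $C_i=\{p_i\ge1-\beta-\eta\}$, an event of positive
probability. By \eqref{eq:br},
\[
  \PP[a^*\neq\theta,\,C_i]\le\PP[\theta=0,\,C_1]+\PP[a_i\neq a^*].
\]
Average this over $i=1,\ldots,n$ and let $n\to\infty$. Under $\PP_j$, the
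average $\frac1n\sum_{i\le n}\mathbf{1}_{C_i}$ tends almost surely to
$\PP_j[C_1]$. Bounded convergence and herding in probability therefore give
\[
  e_1\,\PP[\theta=1,\,C_1]+e_0\,\PP[\theta=0,\,C_1]\le\PP[\theta=0,\,C_1].
\]
Dividing by $\PP[C_1]$, we get $f(t)\le1-t$ for $t=\PP[\theta=1\mid C_1]$.
Since $1-\beta-\eta\le t\le1-\beta$, letting $\eta\to0$ shows that
$f(1-\beta)\le\beta$.

\end{document}
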